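\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}

\title{Estimation of relative entropy and related trace functionals of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ and $\sigma$ be unknown quantum states in $\mathbb C^d$ with $\rank(\rho)\le r$ and $\rho\preceq\kappa\sigma$, where $\kappa\ge2$. We show that the number of copies necessary and sufficient to estimate the relative entropy $D(\rho\|\sigma)=\tr(\rho(\log\rho-\log\sigma))$ with a small error $\eps$ is, up to numerical constants,
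\[
\frac{\kappa}{\eps^2}+\min\Bigl\{\frac{\kappa rd}{\eps\log^2d},\ \frac{\kappa^2r^2}{\eps^2\log^4(\kappa r/\eps)}\Bigr\}.
\]
In particular, the complexity stays bounded as $d\to\infty$. In this limit it is nearly quadratic in $\kappa$, even for a known pure state $\rho$, whereas the classical complexity is linear in $\kappa$. The estimator is a symmetrized (jackknife) linear combination of plug-in observables built from different numbers of copies. We also approximate it by a linear statistic and treat unequal sample sizes. Finally, for $\alpha\in(0,1)$, we find the minimax rate of estimation of $\tr(\rho^\alpha\sigma^{1-\alpha})$ for arbitrary ranks of the two states and arbitrary sample sizes. For the squared Hellinger distance and the Tsallis relative entropies, this removes the logarithmic gaps in the known bounds and answers a question of Lowe and Tan on the role of the smaller rank.
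\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\rho$ and $\sigma$ be quantum states in $\HH=\mathbb C^d$, $d\ge2$, that is, positive semidefinite operators of unit trace. Suppose that neither is known and that $n_1\ge2$ copies of $\rho$ and $n_2\ge2$ copies of $\sigma$ are available. An \emph{estimator} is an arbitrary measurement of
\[
\Omega:=\rho^{\otimes n_1}\otimes\sigma^{\otimes n_2}
\]
with real outcomes. The main subject of this paper is estimation of the \emph{quantum relative entropy}
\[
D(\rho\|\sigma):=\tr(\rho\log\rho)-\tr(\rho\log\sigma),
\]
the optimal error exponent in testing $\rho$ against $\sigma$ \cite{HP,ON}. This functional is unbounded, and it cannot be estimated uniformly over all pairs, even in the commutative case. The standard assumption in that case is a bound on the likelihood ratio. Its quantum form leads to the class
\[
\mathcal S(d,r,\kappa):=\{(\rho,\sigma):\rank(\rho)\le r,\ \rho\preceq\kappa\sigma\},\qquad 1\le r\le d,\quad\kappa\ge2.
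\]
The rank of $\sigma$ is arbitrary, and the choice $r=d$ removes the constraint on the rank of $\rho$. We also consider the functionals
\[
Q_\alpha(\rho,\sigma):=\tr(\rho^\alpha\sigma^{1-\alpha}),\qquad\alpha\in(0,1),
\]
for which no domination is needed. The Tsallis relative entropy $(1-Q_\alpha)/(1-\alpha)$ and the squared Hellinger distance $2-2Q_{1/2}$ are affine functions of them.

For two distributions on $d$ points with likelihood ratio at most $\kappa$, the problem was solved by Han, Jiao and Weissman \cite{HJW} and by Bu, Zou, Liang and Veeravalli \cite{BZLV}. Under some conditions on the parameters, including a polylogarithmic lower bound on $\kappa$, the minimax error for the Kullback--Leibler divergence is of the order
\begin{equation}\label{classical}
\frac{\log\kappa}{\sqrt{n_1}}+\sqrt{\frac\kappa{n_2}}+\frac d{n_1\log d}+\frac{\kappa d}{n_2\log d}.
\end{equation}
The upper bounds use unbiased estimation of approximating polynomials, and the lower bounds use priors with matching moments. Both techniques go back to \cite{LNS} and, for entropy, to \cite{JVHW,WY}. They will be used here as well.

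In the quantum case, functionals of a single state are now well understood. Acharya, Issa, Shende and Wagner \cite{AISW} estimated the von Neumann entropy from $O(d^2/\eps^2)$ copies. The upper bound of Chen, Gao and Wang \cite{CGW1} and the lower bound of Wang \cite{Wang} show that the optimal number of copies is of the order
\begin{equation}\label{entropy}
\frac{\log^2d}{\eps^2}+\min\Bigl\{\frac{d^2}{\eps\log^2d},\ \frac{d^2}{\eps^2\log^4d}\Bigr\}.
\end{equation}
Bakshi, Singh and Tan \cite{BST}, improving on \cite{PSTW}, matched the lower bound of \cite{Wang} for estimation of the whole spectrum.

Less is known about functionals of two states. The optimal complexity for the trace distance was recently found in \cite{CGW2}. Hayashi \cite{Hayashi} studied the relative entropy when $\sigma$ is known. His estimator is efficient for fixed $d$ and uses $O(d^2)$ copies when $d$ grows. We are not aware of a quantum counterpart of \eqref{classical}. It does not follow from \eqref{entropy}, since the term $\tr(\rho\log\sigma)$ is singular at the small eigenvalues of $\sigma$ and depends on the relative position of two unknown eigenbases. For $Q_\alpha$ with $\alpha\le1/2$ and two states of rank at most $r$, Lowe and Tan \cite{LT} proved that $O(r^2/\eps^{1/\alpha})$ copies suffice, improving on earlier work including \cite{BGW}. For $\alpha=1/2$, this is optimal up to logarithmic factors \cite{Wang}. Lowe and Tan left open how the complexity of functionals of $\rho^p\sigma^q$ depends on the \emph{smaller} of the two ranks. For the Uhlmann fidelity to a known state, this was studied in \cite{LJ}.

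Our approach is related to the work of Koltchinskii \cite{K24} on trace functionals $\tr(f(\Sigma))$ of a Gaussian covariance operator, which builds on a bias reduction method of Jiao and Han \cite{JH}. In \cite{K24}, higher order Taylor expansions of operator functions are used to expand the bias of the plug-in estimator $\tr(f(\hat\Sigma_N))$ in powers of $1/N$. These powers are cancelled by a linear combination of plug-in estimators with different sample sizes $N$. After symmetrization, the combination equals the linear term of the Taylor expansion plus a small remainder. The method succeeds because the fluctuations of the nonlinear part of a trace functional are much smaller than the bias: they are of the order $\mathbf r(\Sigma)/N$ rather than $\mathbf r(\Sigma)^2/N$, where $\mathbf r(\Sigma)$ is the effective rank.

Our estimators are quantum $U$-statistics that we write in this form, with the sample covariance replaced by an average of swap operators, and with a number of aggregated estimators that grows with the sample size. The error of the symmetrized estimator is controlled by the Taylor expansion of the functional along a complex Gaussian perturbation of the states. Our main technical result bounds the terms of all orders in this expansion for the weighted traces $\tr(Bf(\sigma))$, with an arbitrary operator $B$. The bound does not involve the ambient dimension, and $B$ enters it between two resolvents of $\sigma$. This form is what allows us to use the assumption $\rho\preceq\kappa\sigma$. No preliminary tomography of the large eigenvalues is needed.

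Section \ref{sec:main} describes the estimators and states the results. Section \ref{sec:var} reduces their variance to moments of Gaussian polynomials, which are bounded in Section \ref{sec:taylor}. The bias is treated in Section \ref{sec:bias}. The upper bounds are proved in Section \ref{sec:proofs} and the lower bounds in Section \ref{sec:lower}.

We conclude with notation. We write $x\lesssim y$ if $x\le Cy$ for a numerical constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. In statements about $Q_\alpha$, the constants may depend on $\alpha$. The symbols $\vee,\wedge$ stand for maximum and minimum. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Logarithms and inverses of states are taken on their supports and set to zero on their kernels. The $j$-th divided difference of $g$ is $g^{[j]}$. A \emph{Ginibre matrix} has independent standard complex Gaussian entries. For an operator $T$ in $\HH^{\otimes(n_1+n_2)}$, put
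\[
\|T\|_\Omega^2:=\tr(\Omega T^*T)=\|T\sqrt\Omega\|_2^2.
\]
A self-adjoint $T$ (an \emph{observable}) is identified with its spectral measurement. The outcome has mean $\tr(\Omega T)$, and its mean squared deviation from a number $t$ is $\|T-t\|_\Omega^2$. Finally, $\Var_\rho(H):=\tr(\rho H^2)-\tr(\rho H)^2$.

\section{Main results}\label{sec:main}

The rates will be expressed in terms of the quantity
\begin{equation}\label{Delta}
\Delta(n,s):=\frac{\bar s}{n\ell^2},\qquad\text{where }\ \bar s:=s\wedge\sqrt n,\quad\ell:=\log(e+\bar s).
\end{equation}
Informally, it is the scale down to which the small eigenvalues of a state of rank $s$ can be resolved from $n$ copies. The function $x/\log^2(e+x)$ is increasing. Hence $\Delta(n,s)$ is nondecreasing in $s$, nonincreasing in $n$, and
\begin{equation}\label{Delta2}
\frac1{2n}\le\Delta(n,s)\le\frac1{\bar s}\le1.
\end{equation}

To define plug-in estimators, add to the $n_1+n_2$ copies of $\HH$ an auxiliary copy with index $0$. Let $\mathsf S_{0,i}$ swap the tensor factors $0$ and $i$, and put
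\[
\hat\rho_N:=\frac1N\sum_{i=1}^N\mathsf S_{0,i}\quad(N\le n_1),\qquad\hat\sigma_N:=\frac1N\sum_{i=1}^N\mathsf S_{0,n_1+i}\quad(N\le n_2).
\]
These are normalized Jucys--Murphy elements, whose use as noncommutative random matrices is due to Biane \cite{Biane}. Let $\tr_0$ be the partial trace over factor $0$. Let $\E_\Omega X$ be the partial trace of $(I\otimes\Omega)X$ over all the other factors, so that $\E_\Omega\hat\rho_N=\rho$. We begin with a simple description of the bias.

\begin{proposition}\label{prop:plug}
For a polynomial $p$ of degree at most $m$, there are operators $B_l$, not depending on $N$, such that
\[
\E_\Omega\,p(\hat\rho_N)=p(\rho)+\sum_{l=1}^{m-1}\frac{B_l}{N^l},\qquad1\le N\le n_1.
\]
\end{proposition}

Let $m:=\lfloor n_1/2\rfloor$ and $N_j:=n_1-m+j$ for $j=1,\dots,m$. Following \cite{K24}, define
\[
\hat T_\rho(p):=\sum_{j=1}^mC_j\,p(\hat\rho_{N_j}),\qquad C_j:=\prod_{i\ne j}\frac{N_j}{N_j-N_i}.
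\]
By Lagrange interpolation, $\sum_jC_j=1$ and $\sum_jC_jN_j^{-l}=0$ for $1\le l<m$. Thus $\E_\Omega\hat T_\rho(p)=p(\rho)$ if $\deg p\le n_1/2$. Define $\hat T_\sigma(p)$ in the same way from the $n_2$ copies of $\sigma$.

Next we choose the polynomials. Let
\[
\psi(x):=\Bigl(\frac{\sin\sqrt x}{\sqrt x}\Bigr)^8,\qquad A:=\frac{(c_0\eta)^2}{\Delta(n,s)},\qquad c_0:=e^{-12},
\]
where $\eta:=1/16$ for estimation of $D$ and $\eta:=\alpha(1-\alpha)/8$ for estimation of $Q_\alpha$. Define
\begin{gather*}
f_0(x):=\log x+\int_{Ax}^\infty\psi(t)\frac{dt}t,\qquad f_1(x):=xf_0(x),\\
f_\beta(x):=C(\beta)\int_0^A(1-\psi(ax))\frac{da}{a^{1+\beta}},\qquad0<\beta<1,
\end{gather*}
with $C(\beta)^{-1}:=\int_0^\infty(1-\psi(a))a^{-1-\beta}da$. These functions approximate $\log x$, $x\log x$ and $x^\beta$. They extend to entire functions; for $f_0$, note that $f_0'(x)=(1-\psi(Ax))/x$. For $\beta\in[0,1]$, let $p_\beta^{n,s}$ be the Taylor polynomial of $f_\beta$ at $0$ of degree $\lfloor n/2\rfloor$. Put
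\[
\hat D:=\tr_0\bigl(\hat T_\rho(p_1^{n_1,r})-\hat\rho_{n_1}\hat T_\sigma(p_0^{n_2,d})\bigr),\qquad
\hat Q_\alpha:=\tr_0\bigl(\hat T_\rho(p_\alpha^{n_1,r})\,\hat T_\sigma(p_{1-\alpha}^{n_2,s})\bigr),
\]
where $r$ and $s$ are upper bounds on the ranks of $\rho$ and $\sigma$. In each product, the two factors are self-adjoint $d\times d$ matrices whose entries act on disjoint sets of copies. Therefore $\hat D$ and $\hat Q_\alpha$ are observables, and the expectations of the products factorize.

Our estimators $\check D$ and $\check Q_\alpha$ are the averages of $\hat D$ and $\hat Q_\alpha$ over all permutations of the copies within each of the two samples. For all states $\rho,\sigma$,
\begin{equation}\label{means}
\begin{aligned}
\tr(\Omega\check D)&=\tr\bigl(p_1^{n_1,r}(\rho)\bigr)-\tr\bigl(\rho\,p_0^{n_2,d}(\sigma)\bigr),\\
\tr(\Omega\check Q_\alpha)&=\tr\bigl(p_\alpha^{n_1,r}(\rho)\,p_{1-\alpha}^{n_2,s}(\sigma)\bigr).
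\end{aligned}
\end{equation}
Note that $\check D$ does not depend on $\kappa$. Denote
\[
v:=\frac{\log\kappa}{\sqrt{n_1}}+\sqrt{\frac\kappa{n_2}},\qquad b:=r\Delta(n_1,r)+\kappa r\Delta(n_2,d).
\]

\begin{theorem}\label{thm:upper}
Suppose that
\begin{equation}\label{condU}
n_1\ge d\wedge\sqrt{n_2}.
\end{equation}
Then, for all $(\rho,\sigma)\in\mathcal S(d,r,\kappa)$,
\[
\|\check D-D(\rho\|\sigma)\|_\Omega\lesssim v+b.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose that
\begin{equation}\label{condL}
n_1\ge n_2\qquad\text{or}\qquad\kappa\ge\log^2(e+r)\wedge\frac r{\sqrt{n_1}}.
\end{equation}
There is a numerical constant $c>0$ such that, for every estimator $T$,
\[
\sup_{(\rho,\sigma)\in\mathcal S(d,r,\kappa)}\mathbb P\bigl\{|T-D(\rho\|\sigma)|\ge c\,((v+b)\wedge1)\bigr\}\ge\frac25.
\]
\end{theorem}

Both conditions hold when $n_1=n_2$. By the \emph{copy complexity} of a functional on a class, we mean the smallest $n=n_1=n_2$ for which some estimator has error at most $\eps$ with probability at least $2/3$ on the whole class.

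\begin{corollary}\label{cor:main}
There is a numerical constant $\eps_0>0$ such that, for all $\eps\in(0,\eps_0]$, $d\ge2$, $1\le r\le d$ and $\kappa\ge2$, the copy complexity of $D(\rho\|\sigma)$ on $\mathcal S(d,r,\kappa)$ is
\[
\asymp\frac\kappa{\eps^2}+\min\Bigl\{\frac{\kappa rd}{\eps\log^2d},\ \frac{\kappa^2r^2}{\eps^2\log^4(\kappa r/\eps)}\Bigr\}.
\]
\end{corollary}

\begin{remark}
Let $r=d$. By \eqref{Delta2}, condition \eqref{condU} holds as soon as $b\le1/2$. Thus, for $\kappa\ge\log^2(e+d)$, the quantum counterpart of \eqref{classical} is
\[
\frac{\log\kappa}{\sqrt{n_1}}+\sqrt{\frac\kappa{n_2}}+d\Delta(n_1,d)+\kappa d\Delta(n_2,d),
\]
for all sample sizes for which this sum is at most $1/2$. The choice $\sigma=I/d$, $\kappa=d$, $n_2\to\infty$ in Theorem \ref{thm:upper} recovers the upper bound \eqref{entropy} of \cite{CGW1}. For unequal sample sizes that violate \eqref{condU} or \eqref{condL}, we make no optimality claim. We also do not address the computational cost of the measurement.
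\end{remark}

\begin{remark}
Let $r=1$. Classically, one then has to estimate the logarithm of a single probability that is at least $1/\kappa$, and $O(\kappa/\eps^2)$ observations suffice. In the quantum case with large $d$, the number of copies of $\sigma$ must be at least of the order $\kappa^2\eps^{-2}\log^{-4}(\kappa/\eps)$. The proof of this lower bound uses a fixed $\rho$, so it holds even when $\rho$ is known.
\end{remark}

As in \cite{K24}, the symmetrized estimator is close to a linear statistic. Let $H^{(i)}$ denote $H$ acting on the $i$-th copy, and put
\[
\Lambda(H,H'):=\frac1{n_1}\sum_{i=1}^{n_1}\bigl(H-\tr(\rho H)\bigr)^{(i)}+\frac1{n_2}\sum_{i=1}^{n_2}\bigl(H'-\tr(\sigma H')\bigr)^{(n_1+i)}.
\]
For self-adjoint $H,H'$,
\begin{equation}\label{Lambda}
\|\Lambda(H,H')\|_\Omega^2=\frac{\Var_\rho(H)}{n_1}+\frac{\Var_\sigma(H')}{n_2}\le\frac{\|H\sqrt\rho\|_2^2}{n_1}+\frac{\|H'\sqrt\sigma\|_2^2}{n_2}.
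\end{equation}
The linear term for the relative entropy is given by the operators
\[
H_1:=\log\rho-\log\sigma,\qquad H_2:=\int_0^\infty(\sigma+u)^{-1}\rho(\sigma+u)^{-1}du.
\]

\begin{theorem}\label{thm:linear}
Under the assumptions of Theorem \ref{thm:upper},
\[
\|\check D-D(\rho\|\sigma)-\Lambda(H_1,-H_2)\|_\Omega\lesssim b+v^{3/4}b^{1/4}.
\]
\end{theorem}

\begin{remark}
Fix $\kappa$ and let $n_1=n_2=n\to\infty$. For $r=d$, the parametric rate $n^{-1/2}$ is attainable if and only if $d=O(n^{1/4}\log n)$. For $d\ge\sqrt n$, however large $d$ is, it is attainable if and only if $r=O(\log^2n)$. If $O$ is replaced by $o$ in either condition, then, uniformly over the class,
\[
n\|\check D-D(\rho\|\sigma)\|_\Omega^2=\Var_\rho(H_1)+\Var_\sigma(H_2)+o(1).
\]
The first term is the relative varentropy, which is the Cram\'er--Rao bound for known $\sigma$ \cite{Hayashi}. The second term comes from estimating $\sigma$.
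\end{remark}

The last result concerns $Q_\alpha$. It needs no relation between the sample sizes.

\begin{theorem}\label{thm:petz}
Let $\alpha\in(0,1)$, $2\le r,s\le d$, $r_*:=r\wedge s$, and
\[
\mathcal E:=\frac1{\sqrt{n_1}}+\frac1{\sqrt{n_2}}+\bigl(r_*\Delta(n_1,r)\bigr)^\alpha+\bigl(r_*\Delta(n_2,s)\bigr)^{1-\alpha}.
\]
If $\rank(\rho)\le r$ and $\rank(\sigma)\le s$, then
\[
\|\check Q_\alpha-Q_\alpha(\rho,\sigma)\|_\Omega\lesssim\mathcal E.
\]
Conversely, there is $c>0$, depending only on $\alpha$, such that for every estimator $T$ some pair with these rank bounds satisfies $\mathbb P\{|T-Q_\alpha(\rho,\sigma)|\ge c(\mathcal E\wedge1)\}\ge2/5$.
\end{theorem}

\begin{remark}
Let $\eps$ be small enough. For $r=s$ and $\alpha\le1/2$, the copy complexity of $Q_\alpha$ is of the order
\[
\min\Bigl\{\frac{r^2}{\eps^{1/\alpha}\log^2r},\ \frac{r^2}{\eps^{2/\alpha}\log^4(r/\eps)}\Bigr\}.
\]
This improves the upper bound of \cite{LT} and, for $\alpha=1/2$, matches the lower bound of \cite{Wang}. If only one state has rank at most $r$ and the dimension is unrestricted, the copy complexity of the squared Hellinger distance is of the order $r^2\eps^{-4}\log^{-4}(r/\eps)$. So the smaller rank does control the complexity, but the bound $O(r^2/\eps^2)$ of \cite{LT} does not extend to this case.
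\end{remark}

\section{Variance bounds for symmetrized observables}\label{sec:var}

The coefficients $C_j$ are large, so we cannot bound the plug-in estimators one at a time. After symmetrization, however, the variance can be read off from the mean.

Let $F(X,Y)$ be a polynomial in the entries of two $d\times d$ matrices, of degree at most $n_1/2$ in $X$ and at most $n_2/2$ in $Y$. Write its Taylor expansion as
\begin{equation}\label{taylorF}
F(\rho+U,\sigma+V)=\sum_{i,j\ge0}\tr\bigl(P_{ij}(U^{\otimes i}\otimes V^{\otimes j})\bigr),
\end{equation}
where $P_{ij}$ is invariant under permutations of the first $i$ and of the last $j$ factors. Let $G_1,G_2$ be independent Ginibre matrices and $\delta_k:=\sqrt{2/n_k}$. Denote by $\xi_{ij}$ the $(i,j)$-th term of \eqref{taylorF} at
\[
U=\delta_1\sqrt\rho\,G_1,\qquad V=\delta_2\sqrt\sigma\,G_2.
\]

The next proposition is a two-sample form of the Hoeffding decomposition of quantum $U$-statistics \cite{GB}. For one state, the identification of its components with derivatives of the mean appears in \cite{BST,CGW1}; see also \cite{DWC}. We express it through Gaussian moments.

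\begin{proposition}\label{prop:ES}
Let $T$ be an observable that is invariant under permutations within each sample and has mean $F(\rho,\sigma)$ for all states $\rho,\sigma$. Then
\begin{align*}
\|T-F(\rho,\sigma)\|_\Omega^2&\le\sum_{i+j\ge1}\E|\xi_{ij}|^2,\\
\|T-F(\rho,\sigma)-\Lambda(P_{10},P_{01})\|_\Omega^2&\le\sum_{i+j\ge2}\E|\xi_{ij}|^2.
\end{align*}
\end{proposition}

\begin{proof}
Let $\omega_k\in\{\rho,\sigma\}$ be the state of the $k$-th copy, and let $E_k$ act on the $k$-th factor by $X\mapsto\tr(\omega_kX)I$. The maps $E_k$ are commuting idempotents, symmetric with respect to the form $\tr(\Omega X^*Y)$. Hence $T$ is the orthogonal sum of the operators
\[
T_S:=\prod_{k\in S}(1-E_k)\prod_{k\notin S}E_k\,T.
\]
Suppose $S$ contains $i$ copies of $\rho$ and $j$ copies of $\sigma$. By invariance, $T_S$ is a fixed permutation invariant operator $K_{ij}$ placed on the factors in $S$. It is annihilated by each $E_k$ with $k\in S$.

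The identity $\tr(\Omega T)=F(\rho,\sigma)$ is polynomial, so it extends from states to all matrices of unit trace. For traceless $U,V$, it gives
\[
F(\rho+U,\sigma+V)=\sum_{i,j}\binom{n_1}i\binom{n_2}j\tr\bigl(K_{ij}(U^{\otimes i}\otimes V^{\otimes j})\bigr).
\]
By polarization, $\binom{n_1}i\binom{n_2}jK_{ij}$ and $P_{ij}$ have the same trace against every tensor product of traceless matrices. On a single factor, $\tr(((1-E_k)X)U)=\tr(X(U-\tr(U)\omega_k))$, and $U-\tr(U)\omega_k$ is traceless. It follows that
\[
\binom{n_1}i\binom{n_2}jK_{ij}=\prod_k(1-E_k)\,P_{ij},
\]
with the product over the $i+j$ factors. In particular, $T_\emptyset=F(\rho,\sigma)$ and $\sum_{|S|=1}T_S=\Lambda(P_{10},P_{01})$.

The maps $1-E_k$ are contractions, and $\binom ni\ge(n/2)^i/i!$ for $i\le n/2$. Therefore the sum of $\|T_S\|_\Omega^2$ over the sets $S$ of type $(i,j)$ is at most
\[
i!\,j!\,\delta_1^{2i}\delta_2^{2j}\bigl\|P_{ij}(\sqrt\rho^{\,\otimes i}\otimes\sqrt\sigma^{\,\otimes j})\bigr\|_2^2.
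\]
By Wick's formula and the symmetry of $P_{ij}$, this equals $\E|\xi_{ij}|^2$.
\end{proof}

Now let $\omega$ be a state with eigenvalues $\mu_1,\dots,\mu_d$, let $G$ be a Ginibre matrix, and let $\delta:=\sqrt{2/n}$. We work in an eigenbasis of $\omega$, which does not change the law of $G$. For a smooth function $g$ and $j\ge1$, define the random matrix $Y_j(g)$ by
\begin{equation}\label{Yj}
Y_j(g)_{i_0i_j}:=\delta^j\sum_{i_1,\dots,i_{j-1}}g^{[j]}(\mu_{i_0},\dots,\mu_{i_j})\prod_{l=1}^j\sqrt{\mu_{i_{l-1}}}\,G_{i_{l-1}i_l}.
\end{equation}
If $g$ is a polynomial, then $Y_j(g)$ is the part of $g(\omega+\delta\sqrt\omega G)$ of degree $j$ in $G$. Indeed, the $j$-th divided difference of $x^k$ is the complete symmetric polynomial of degree $k-j$.

\begin{lemma}\label{lem:walk}
Suppose that, for a constant $M$ and nonnegative functions $u,h$,
\[
|g^{[j]}(x_0,\dots,x_j)|\le M\,u(x_0)u(x_j)\prod_{l=1}^{j-1}h(x_l),\qquad x_0,\dots,x_j\in[0,1].
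\]
Let $w_i:=\mu_ih(\mu_i)^2$ and $\gamma^2:=\sum_iw_i+(j-1)\max_iw_i$. Then, for every matrix $B$,
\[
\|\tr(BY_j(g))\|_{L_2}\le jM\delta\,(\delta\gamma)^{j-1}\|u(\omega)Bu(\omega)\sqrt\omega\|_2.
\]
\end{lemma}

\begin{proof}
Write $\tr(BY_j(g))=\sum_{\mathbf i}c_{\mathbf i}G_{\mathbf i}$, where $\mathbf i=(i_0,\dots,i_j)$ is a walk and $G_{\mathbf i}:=\prod_lG_{i_{l-1}i_l}$. The covariances $\E G_{\mathbf i}\overline{G_{\mathbf i'}}$ are nonnegative and symmetric. Using $2|c_{\mathbf i}c_{\mathbf i'}|\le|c_{\mathbf i}|^2+|c_{\mathbf i'}|^2$, we get
\[
\E|\tr(BY_j(g))|^2\le\sum_{\mathbf i}|c_{\mathbf i}|^2W(\mathbf i),\qquad W(\mathbf i):=\sum_{\mathbf i'}\E G_{\mathbf i}\overline{G_{\mathbf i'}}.
\]
By Wick's formula, $W(\mathbf i)$ is the number of orderings of the $j$ labelled edges $(i_{l-1},i_l)$ that again form a walk. As in the usual count of Eulerian trails, such an ordering is determined by its initial vertex and by the order in which the edges leaving each vertex are used.

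Let $m_k$ be the number of $l\in\{1,\dots,j-1\}$ with $i_l=k$. There are $m_k$ edges leaving $k\ne i_0$, and $m_{i_0}+1\le j$ edges leaving $i_0$. There are at most $j$ possible initial vertices. Hence $W(\mathbf i)\le j^2\prod_km_k!$. Moreover,
\[
|c_{\mathbf i}|^2\le M^2\delta^{2j}\,u(\mu_{i_j})^2|B_{i_ji_0}|^2u(\mu_{i_0})^2\mu_{i_0}\prod_{l=1}^{j-1}w_{i_l}.
\]
It remains to check that
\[
\sum_{i_1,\dots,i_{j-1}}\prod_km_k!\prod_{l=1}^{j-1}w_{i_l}\le\gamma^{2(j-1)}.
\]
Appending an index $k$ to a sequence multiplies its summand by $w_k$ times one plus the number of earlier occurrences of $k$. The sum of these multipliers over $k$ is at most $\gamma^2$, so the bound follows by induction on the length.
\end{proof}

\section{Bounds on higher order terms of Taylor expansions}\label{sec:taylor}

In this section $n\ge2$ and $s\ge1$ are fixed, $\Delta=\Delta(n,s)$, $p_\beta=p_\beta^{n,s}$, and $\omega$ has rank at most $s$. The constants may depend on $\beta$ and $\eta$. Note that $A\asymp1/\Delta$ and $(c_0\eta)^2\le A\le2n$.

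Each $f_\beta$ is a superposition of dilations of a single function. Indeed,
\begin{equation}\label{dil}
f_0(x)=f_0(0)+\int_0^A(1-\psi(ax))\frac{da}a,\qquad f_1(x)=f_0(0)x+\int_0^A(ax-ax\psi(ax))\frac{da}{a^2}.
\end{equation}
Let $\varphi(x):=\psi(x)$ if $\beta<1$, and $\varphi(x):=x\psi(x)$ if $\beta=1$. Put $C(0)=C(1):=1$. Then
\begin{equation}\label{superpos}
Y_j(f_\beta)=-C(\beta)\int_0^AY_j\bigl(\varphi(a\,\cdot)\bigr)\frac{da}{a^{1+\beta}}
\end{equation}
for all $j\ge2$, and also for $j=1$ if $\beta<1$.

\begin{lemma}\label{lem:dd}
For both choices of $\varphi$, all $j\ge1$ and all $x_0,\dots,x_j\ge0$,
\[
|\varphi^{[j]}(x_0,\dots,x_j)|\le\frac{e^{10j}}{(1+x_0)(1+x_j)}\prod_{l=1}^{j-1}\frac1{j\sqrt{j^2+x_l}}.
\]
\end{lemma}

\begin{proof}
If $|\operatorname{Im}\zeta|\le j$ and $|\zeta|\ge1$, then $|\varphi(\zeta^2)|\le e^{8j}|\zeta|^{-6}$. We may therefore apply Cauchy's formula on the parabola $\{\zeta^2:\operatorname{Im}\zeta=j\}$, which surrounds $[0,\infty)$:
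\[
|\varphi^{[j]}(x_0,\dots,x_j)|\le\frac1{2\pi}\int_{\operatorname{Im}\zeta=j}\frac{e^{8j}|\zeta|^{-6}\,2|\zeta|}{\prod_{l=0}^j|\zeta^2-x_l|}\,|d\zeta|.
\]
For $x\ge0$, both numbers $|\zeta\pm\sqrt x|$ are at least $j$, and the larger is at least $\sqrt{|\zeta|^2+x}$. Hence
\[
|\zeta^2-x|\ge j\sqrt{|\zeta|^2+x}\ge j\sqrt{j^2+x}.
\]
We use this for $1\le l\le j-1$. For $l=0$ and $l=j$ we use
\[
|\zeta^2-x|\ge\frac{1+x}{3|\zeta|}.
\]
This follows from $|\zeta^2-x|\ge|\zeta|$ if $x\le2|\zeta|^2$, and from $|\zeta^2-x|\ge x/2$ otherwise. Finally, $\frac9\pi\int|\zeta|^{-3}|d\zeta|\le18/\pi\le e^2$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $t_\beta:=f_\beta-p_\beta$. For all $j\ge0$, we have $|t_\beta^{[j]}|\lesssim2^{-j}/n$ on $[0,1]^{j+1}$. In particular, $|t_\beta(x)|\lesssim x\Delta$ and $|t_\beta'(x)|\lesssim\Delta$ on $[0,1]$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $\psi$ are dominated by those of $\cosh(8\sqrt x)$, that is, by $64^l/(2l)!$. Write $t_\beta(x)=\sum_{l>n/2}a_lx^l$. By \eqref{dil}, the definition of $f_\beta$ and the inequalities $A\le2n<4l$, we have $|a_l|\lesssim(256\,l)^l/(2l-2)!$. Therefore
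\[
n\sum_{l>n/2}3^l|a_l|\lesssim\sum_{l\ge2}\frac{2l\,(768\,l)^l}{(2l-2)!}\lesssim1.
\]
The $j$-th divided difference of $x^l$ on $[0,1]$ is at most $\binom lj\le2^{-j}3^l$. The last claim follows from $t_\beta(0)=0$ and \eqref{Delta2}.
\end{proof}

We can now prove the main bound. Let $R_a:=(I+a\omega)^{-1}$. Put $\nu_1:=0$ and $\nu_j:=1/2$ for $j\ge2$.

\begin{proposition}\label{prop:key}
Let $j\ge2$, or let $j=1$ and $\beta<1$. For every matrix $B$,
\[
\|\tr(BY_j(p_\beta))\|_{L_2}\lesssim j2^{-j}\,\frac{\bar s^{\,\eta}}{\sqrt n}\int_0^A\Bigl(\frac aA\Bigr)^{\nu_j}\|R_aBR_a\sqrt\omega\|_2\,\frac{da}{a^\beta}.
\]
\end{proposition}

\begin{proof}
Fix $a\in(0,A]$. By Lemma \ref{lem:dd}, the function $\varphi(a\,\cdot)$ satisfies the assumption of Lemma \ref{lem:walk} with
\[
M=ae^{10j},\qquad u(x)=\frac1{1+ax},\qquad h(x)=\frac a{j\sqrt{j^2+ax}}.
\]
Here $xh(x)^2\le(a/j^2)\wedge(a^2x/j^4)$. Since $\omega$ has unit trace and rank at most $s$,
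\[
\delta^2\gamma^2\le\frac{2a}A\Bigl[\Bigl(\frac{As}{nj^2}\wedge\frac{A^2}{nj^4}\Bigr)+\frac An\Bigr].
\]
If $\bar s=s$, then $As/n=(c_0\eta\ell)^2$. If $\bar s=\sqrt n$, then $A^2/n=(c_0\eta\ell)^4$. In both cases $A/n\le2c_0^2$. With $y:=\eta\ell/(2j)$, the square bracket is thus at most $4c_0^2(y^2+y^4)+2c_0^2\le4c_0^2e^{4y}$. Hence
\[
\delta\gamma\le3c_0\sqrt{a/A}\;e^{\eta\ell/j}.
\]
Since $3c_0e^{10}<1/2$ and $e^{\eta\ell}\lesssim\bar s^{\,\eta}$, Lemma \ref{lem:walk} yields
\[
\bigl\|\tr\bigl(BY_j(\varphi(a\,\cdot))\bigr)\bigr\|_{L_2}\lesssim j2^{-j}\frac{\bar s^{\,\eta}}{\sqrt n}\Bigl(\frac aA\Bigr)^{\nu_j}a\,\|R_aBR_a\sqrt\omega\|_2.
\]
By \eqref{superpos} and Minkowski's inequality, the claim holds with $f_\beta$ in place of $p_\beta$.

If $j>n/2$, then $Y_j(p_\beta)=0$. If $j\le n/2$, apply Lemma \ref{lem:walk} to $t_\beta$ with $u=h=1$. Now $\delta^2\gamma^2\le2j/n\le1$, so Lemma \ref{lem:tail} gives
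\[
\|\tr(BY_j(t_\beta))\|_{L_2}\lesssim j2^{-j}n^{-3/2}\|B\sqrt\omega\|_2.
\]
This is dominated by the claimed bound. Indeed, $\|R_aBR_a\sqrt\omega\|_2\ge\|B\sqrt\omega\|_2/4$ for $a\le1$. So the part of the integral over $(c_0\eta)^2/2\le a\le(c_0\eta)^2$ is already $\gtrsim n^{-1/2}\|B\sqrt\omega\|_2$.
\end{proof}

We record two elementary facts. First, $\eta\le1/16$ and $n\Delta=\bar s/\ell^2$, so
\begin{equation}\label{F1}
\frac{\bar s^{\,\eta}}{\sqrt n}\lesssim\Bigl(\frac\Delta n\Bigr)^{1/4}\lesssim\sqrt\Delta.
\end{equation}
This is where the smallness of the fluctuations compensates for the factor $\bar s^{\,\eta}$. Second, for $0<a\le A$,
\begin{equation}\label{F2}
\|R_a\sqrt\omega\|_2\le1\wedge\sqrt{\frac sa},\qquad\frac a{\sqrt n}\|R_a\sqrt\omega\|_2\le\ell^2\sqrt{\frac aA}.
\end{equation}
The first inequality follows from $\|R_a\sqrt\omega\|_2^2=\sum_i\mu_i(1+a\mu_i)^{-2}$. It implies the second, because $\sqrt{As/n}\le\ell$ if $\bar s=s$ and $A/\sqrt n\le\ell^2$ if $\bar s=\sqrt n$.

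\section{Bounding the bias of estimators $\check D$ and $\check Q_\alpha$}\label{sec:bias}

\begin{lemma}\label{lem:scalar}
In the notation of Section \ref{sec:taylor}, $p_\beta(0)=0$ for $\beta\in(0,1]$. For $x\in(0,1]$ and $\beta\in(0,1)$,
\begin{align}
&|p_0(x)-\log x|\lesssim\frac\Delta x\wedge\sqrt{\frac\Delta x},\qquad\Bigl|p_0'(x)-\frac1x\Bigr|\lesssim\frac\Delta{x(x+\Delta)},\label{s0}\\
&|p_1(x)-x\log x|\lesssim\Delta,\qquad|p_1'(x)-1-\log x|\lesssim\sqrt{\frac\Delta x},\label{s1}\\
&|p_\beta(x)|\lesssim x^\beta,\qquad|p_\beta(x)-x^\beta|\lesssim\Delta^\beta,\qquad|p_\beta'(x)|\lesssim(x\vee\Delta)^{\beta-1}.\label{sb}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tail}, it is enough to prove the bounds for the functions $f_\beta$. We have $0\le\psi(t)\le t^{-q}$ for all $t>0$ and $q\in[0,4]$. Taking $q=1$ and $q=1/2$ gives
\[
0\le f_0(x)-\log x\lesssim(Ax)^{-1}\wedge(Ax)^{-1/2}.
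\]
Also,
\[
f_0'(x)-\frac1x=-\frac{\psi(Ax)}x,\qquad f_1'(x)-1-\log x=f_0(x)-\log x-\psi(Ax),
\]
and $\psi(t)\le2/(1+t)$. This proves \eqref{s0} and \eqref{s1}.

By scaling, $x^\beta$ equals the integral defining $f_\beta$ with $A=\infty$. Hence $0\le f_\beta(x)\le x^\beta$ and $x^\beta-f_\beta(x)\lesssim A^{-\beta}$. Finally, $f_\beta'(x)=-C(\beta)\int_0^A\psi'(ax)a^{-\beta}da$. Since $\psi'$ is bounded and integrable on $[0,\infty)$, this is $\lesssim A^{1-\beta}\wedge x^{\beta-1}$ in absolute value.
\end{proof}

From now on, $\Delta_1:=\Delta(n_1,r)$. We put $\Delta_2:=\Delta(n_2,d)$ when estimating $D$ and $\Delta_2:=\Delta(n_2,s)$ when estimating $Q_\alpha$. The corresponding values of $A$ are $A_1,A_2$. We drop the superscripts of the polynomials in \eqref{means}.

If $(\rho,\sigma)\in\mathcal S(d,r,\kappa)$, then the range of $\rho$ lies in that of $\sigma$. The operator $\sigma^{-1/2}\rho\sigma^{-1/2}$ has norm at most $\kappa$ and rank at most $r$. Therefore
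\begin{equation}\label{dom}
\|\rho^{1/2}\sigma^{-1}\rho^{1/2}\|\le\kappa,\qquad\tr(\rho\sigma^{-1})\le\kappa r.
\end{equation}

\begin{proposition}\label{prop:bias}
If $(\rho,\sigma)\in\mathcal S(d,r,\kappa)$, then $|\tr(\Omega\check D)-D(\rho\|\sigma)|\lesssim b$. If $\rank(\rho)\le r$ and $\rank(\sigma)\le s$, then
\[
|\tr(\Omega\check Q_\alpha)-Q_\alpha(\rho,\sigma)|\lesssim(r_*\Delta_1)^\alpha+(r_*\Delta_2)^{1-\alpha}.
\]
\end{proposition}

\begin{proof}
By \eqref{means}, \eqref{s0} and \eqref{s1}, the bias of $\check D$ is $\lesssim r\Delta_1+\Delta_2\tr(\rho\sigma^{-1})\le b$.

Let $\beta:=1-\alpha$, and let $\Pi_\rho,\Pi_\sigma$ be the projections onto the supports. The operator $\rho^\alpha\Pi_\sigma$ has rank at most $r_*$, and its singular values are bounded by those of $\rho^\alpha$. By H\"older's inequality and symmetry,
\begin{equation}\label{minrank}
\|\rho^\alpha\Pi_\sigma\|_1\le r_*^\beta,\qquad\|\sigma^\beta\Pi_\rho\|_1\le r_*^\alpha.
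\end{equation}
The bias of $\check Q_\alpha$ equals $\tr((p_\alpha(\rho)-\rho^\alpha)\sigma^\beta)+\tr(p_\alpha(\rho)(p_\beta(\sigma)-\sigma^\beta))$. Expand both traces in the two eigenbases and use \eqref{sb}. This bounds the bias by a constant times $\Delta_1^\alpha\tr(\Pi_\rho\sigma^\beta)+\Delta_2^\beta\tr(\rho^\alpha\Pi_\sigma)$, and \eqref{minrank} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:plug}]
For $k\ge1$,
\[
\E_\Omega\hat\rho_N^{\,k}=N^{-k}\sum_{i_1,\dots,i_k\le N}\E_\Omega(\mathsf S_{0,i_1}\cdots\mathsf S_{0,i_k}).
\]
A summand depends only on the partition of $\{1,\dots,k\}$ defined by equality of the indices. It equals $\rho^k$ when all the indices differ. A partition with $q$ blocks occurs $N(N-1)\cdots(N-q+1)$ times. So the right-hand side is a polynomial in $1/N$ of degree at most $k-1$ with constant term $\rho^k$.
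\end{proof}

Below, $Y_j^\rho$ and $Y_j^\sigma$ denote the matrices \eqref{Yj} built from $(\rho,n_1,G_1)$ and $(\sigma,n_2,G_2)$.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Put $b_1:=r\Delta_1$ and $b_2:=\kappa r\Delta_2$. By \eqref{Delta2}, $1/n_1\le2b_1$ and $\kappa/n_2\le2b_2$. We apply Proposition \ref{prop:ES} to
\[
F(X,Y)=\tr(p_1(X))-\tr(Xp_0(Y)).
\]
By Proposition \ref{prop:bias}, $|F(\rho,\sigma)-D(\rho\|\sigma)|\lesssim b$.

\emph{The linear terms.} We have $P_{10}=p_1'(\rho)-p_0(\sigma)$. By \eqref{s0}, \eqref{s1} and \eqref{dom},
\[
\|(P_{10}-I-H_1)\sqrt\rho\|_2^2\lesssim r\Delta_1+\Delta_2\tr(\rho\sigma^{-1})\le b.
\]
In an eigenbasis of $\sigma$, the matrix $P_{01}+H_2$ has entries $(\log-p_0)^{[1]}(\mu_i,\mu_k)\rho_{ik}$ if $\mu_i,\mu_k>0$, and its other entries vanish. By \eqref{s0}, $|(\log-p_0)'(x)|\lesssim\int_0^{\Delta_2}(x+u)^{-2}du$. Averaging over $x$ between $\mu_i$ and $\mu_k$, we see that these entries are bounded in absolute value, up to a constant, by those of
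\[
H':=\int_0^{\Delta_2}(\sigma+u)^{-1}\rho(\sigma+u)^{-1}du.
\]
Since $\rho\preceq\kappa\sigma$, we have $0\preceq H'\preceq H_2\preceq\kappa I$. Therefore
\[
\|(P_{01}+H_2)\sqrt\sigma\|_2^2\lesssim\tr(\sigma H'^2)\le\kappa\tr(\sigma H')=\kappa\Delta_2\tr\bigl(\rho(\sigma+\Delta_2)^{-1}\bigr)\le\kappa b_2.
\]
Adding a multiple of $I$ to an argument of $\Lambda$ does not change it. So \eqref{Lambda} gives
\[
\|\Lambda(P_{10},P_{01})-\Lambda(H_1,-H_2)\|_\Omega\lesssim\sqrt{\frac b{n_1}}+\sqrt{\frac{\kappa b_2}{n_2}}\lesssim b.
\]

\emph{The higher order terms.} The only nonzero terms with $i+j\ge2$ are
\[
\xi_{i0}=\tr(Y_i^\rho(p_1)),\qquad\xi_{0j}=-\tr(\rho Y_j^\sigma(p_0)),\qquad\xi_{1j}=-\delta_1\tr(\sqrt\rho\,G_1Y_j^\sigma(p_0)).
\]
For the first group, use Proposition \ref{prop:key} with $\omega=\rho$, $\beta=1$ and $B=I$. By \eqref{F2}, $\|R_a^2\sqrt\rho\|_2\le1\wedge\sqrt{r/a}\le(r/a)^{1/4}$. Together with \eqref{F1}, this yields
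\[
\sum_{i\ge2}\|\xi_{i0}\|_{L_2}\lesssim\Bigl(\frac{\Delta_1}{n_1}\Bigr)^{1/4}\int_0^{A_1}\sqrt{\frac a{A_1}}\Bigl(\frac ra\Bigr)^{1/4}\frac{da}a\lesssim n_1^{-1/4}b_1^{1/2}\lesssim\sqrt{vb}.
\]

For the other two groups, take $\omega=\sigma$ and $\beta=0$, so that $R_a=(I+a\sigma)^{-1}$. By $\rho\preceq\kappa\sigma$ and \eqref{dom},
\begin{gather*}
\|\sqrt\rho R_a\sqrt\sigma\|\le\sqrt\kappa\,\|\sigma R_a\|\le\frac{\sqrt\kappa}a,\\
\|R_a\sqrt\rho\|_2=\tr(\rho R_a^2)^{1/2}\le1\wedge\sqrt{\frac{\kappa r}a}\le\Bigl(\frac{\kappa r}a\Bigr)^{1/4}.
\end{gather*}
The product of these two bounds dominates $\|R_a\rho R_a\sqrt\sigma\|_2$. Proposition \ref{prop:key} with $B=\rho$ and \eqref{F1} give
\[
\sum_{j\ge2}\|\xi_{0j}\|_{L_2}\lesssim\Bigl(\frac{\Delta_2}{n_2}\Bigr)^{1/4}\sqrt\kappa\int_0^{A_2}\sqrt{\frac a{A_2}}\Bigl(\frac{\kappa r}a\Bigr)^{1/4}\frac{da}a\lesssim\Bigl(\frac\kappa{n_2}\Bigr)^{1/4}b_2^{1/2}\le\sqrt{vb}.
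\]

For the last group, apply Proposition \ref{prop:key} conditionally on $G_1$, with $B=\sqrt\rho\,G_1$. Then use Minkowski's inequality and the identity $\E\|MG_1M'\|_2^2=\|M\|_2^2\|M'\|_2^2$. With $\bar d:=d\wedge\sqrt{n_2}$, we get from \eqref{F2} that
\begin{align*}
\sum_{j\ge1}\|\xi_{1j}\|_{L_2}&\lesssim\frac{\bar d^{1/16}}{\sqrt{n_1}}\int_0^{A_2}\|R_a\sqrt\rho\|_2\frac{\|R_a\sqrt\sigma\|_2}{\sqrt{n_2}}\,da\\
&\le\frac{\bar d^{1/16}\log^2(e+\bar d)}{\sqrt{n_1}}\int_0^{A_2}\Bigl(\frac{\kappa r}a\Bigr)^{1/4}\sqrt{\frac a{A_2}}\,\frac{da}a\lesssim\frac{\bar d^{1/8}}{\sqrt{n_1}}\,b_2^{1/4}.
\end{align*}
By \eqref{condU}, $\bar d\le n_1$, so this is $\lesssim n_1^{-3/8}b^{1/4}\lesssim v^{3/4}b^{1/4}$. Since $\sqrt{vb}\le b+v^{3/4}b^{1/4}$, the theorem follows from the second bound of Proposition \ref{prop:ES}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Theorem \ref{thm:linear}, it is enough to show that $\|\Lambda(H_1,-H_2)\|_\Omega\lesssim v$. First,
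\[
\|H_2\sqrt\sigma\|_2^2\le\kappa\tr(\sigma H_2)=\kappa.
\]
Next, let $(\lambda_i,y_i)$ and $(\mu_k,z_k)$ be the eigenpairs of $\rho$ and $\sigma$ with positive eigenvalues. Let $Z$ take the value $\lambda_i/\mu_k$ with probability $\lambda_i|\langle y_i,z_k\rangle|^2$; this is the construction of Nussbaum and Szko{\l}a \cite{NS}. Then $\|H_1\sqrt\rho\|_2^2=\E\log^2Z$. We have $\E Z^{-1}\le1$ and, by \eqref{dom}, $\E Z=\tr(\rho^2\sigma^{-1})\le\kappa$. By Markov's inequality, $\mathbb P\{|\log Z|>\log\kappa+t\}\le2e^{-t}$ for $t>0$. Hence $\E\log^2Z\lesssim\log^2\kappa$, and \eqref{Lambda} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{thm:petz}]
Let $\beta:=1-\alpha$ and $F(X,Y):=\tr(p_\alpha(X)p_\beta(Y))$. In view of Propositions \ref{prop:ES} and \ref{prop:bias}, we have to bound the terms $\xi_{ij}$ with $i+j\ge1$.

Consider $\xi_{0j}=\tr(BY_j^\sigma(p_\beta))$, where $B:=p_\alpha(\rho)$. By \eqref{sb}, $B^2\preceq C\rho^{2\alpha}$. In an eigenbasis of $\sigma$,
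\[
\E|\xi_{01}|^2=\delta_2^2\sum_{i,k}|B_{ki}|^2\,\mu_i\,p_\beta^{[1]}(\mu_i,\mu_k)^2.
\]
Let $\beta\ge1/2$. By \eqref{sb}, $|p_\beta^{[1]}(x,y)|\lesssim(x\vee y)^{\beta-1}$. Hence $x\,p_\beta^{[1]}(x,y)^2\lesssim x^{2\beta-1}+y^{2\beta-1}$, with the convention $0^0=1$. By H\"older's inequality,
\[
\E|\xi_{01}|^2\lesssim n_2^{-1}\tr(\rho^{2\alpha}\sigma^{1-2\alpha})\le n_2^{-1}.
\]
Let $\beta<1/2$. Then $|p_\beta'(x)|\lesssim\Delta_2^{\beta-1/2}x^{-1/2}$, and so $x\,p_\beta^{[1]}(x,y)^2\lesssim\Delta_2^{2\beta-1}$. Since $\alpha>1/2$, we have $\|B\|_2\lesssim1$. Thus $\E|\xi_{01}|^2\lesssim n_2^{-1}\Delta_2^{2\beta-1}\lesssim\Delta_2^{2\beta}$.

For $j\ge2$, note that by \eqref{minrank}
\[
\|R_aBR_a\sqrt\sigma\|_2\le a^{-1/2}\|B\Pi_\sigma\|_2\lesssim a^{-1/2}r_*^\beta.
\]
Proposition \ref{prop:key} and \eqref{F1} give
\[
\sum_{j\ge2}\|\xi_{0j}\|_{L_2}\lesssim r_*^\beta\sqrt{\frac{\Delta_2}{A_2}}\int_0^{A_2}\frac{da}{a^\beta}\lesssim(r_*\Delta_2)^\beta.
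\]
Therefore $\sum_{j\ge1}\|\xi_{0j}\|_{L_2}\lesssim\mathcal E$. By symmetry, the same holds for the terms $\xi_{i0}$.

It remains to treat $\xi_{ij}=\tr(Y_i^\rho(p_\alpha)Y_j^\sigma(p_\beta))$ for $i,j\ge1$. Let $\bar s,\ell$ correspond to $(n_2,s)$, and put
\[
J_2:=\frac{\bar s^{\,\eta}}{\sqrt{n_2}}\int_0^{A_2}\|(I+a\sigma)^{-1}\sqrt\sigma\|_2\,\frac{da}{a^\beta}.
\]
Define $J_1$ in the same way from $(\rho,n_1,r,\alpha)$. For any matrices $Y,M$ and an orthonormal basis $\{e_k\}$, we have $\|YM\|_2^2=\sum_{k,l}|\tr(Me_le_k^*Y)|^2$. Apply Proposition \ref{prop:key} for $\rho$ to each $B=Me_le_k^*$, and then Minkowski's inequality in $(k,l)$. This gives
\[
\bigl(\E\|Y_i^\rho(p_\alpha)M\|_2^2\bigr)^{1/2}\lesssim i2^{-i}J_1\|M\|_2.
\]
Now apply Proposition \ref{prop:key} for $\sigma$, conditionally on $G_1$, with $B=Y_i^\rho(p_\alpha)$. Using the last bound with $M=(I+a\sigma)^{-1}\sqrt\sigma$, we obtain $\sum_{i,j\ge1}\|\xi_{ij}\|_{L_2}\lesssim J_1J_2$.

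To bound $J_2$, let $q:=\beta/2+\alpha\beta/4$, so that $q\le1/2$ and $q<\beta$. Use the first inequality of \eqref{F2} for $a\le1$ and the second for $1\le a\le A_2$:
\[
J_2\lesssim\bar s^{\,\eta}\Bigl(n_2^{-1/2}+\ell^2\int_1^\infty\Bigl(\frac a{A_2}\Bigr)^q\frac{da}{a^{1+\beta}}\Bigr)\lesssim\bar s^{\,\eta}\ell^2\Delta_2^q.
\]
Since $\eta=\alpha\beta/8$, we have $\bar s^{\,\eta}\ell^2\lesssim\bar s^{\,\alpha\beta/4}\le\Delta_2^{-\alpha\beta/4}$ by \eqref{Delta2}. Thus $J_2\lesssim\Delta_2^{\beta/2}$, and similarly $J_1\lesssim\Delta_1^{\alpha/2}$. Hence $J_1J_2\lesssim\Delta_1^\alpha+\Delta_2^\beta\le\mathcal E$.
\end{proof}

\section{Proofs of lower bounds and related results}\label{sec:lower}

We use Le Cam's method in the following form. Consider two priors on pairs $(\rho,\sigma)$ whose averages of $\Omega$ are at trace distance (half the trace norm) at most $\eps_1$. Let $|m_0-m_1|\ge g$. Suppose that, with probability at least $1-\eps_2$ under the $i$-th prior, the pair belongs to the class and the functional is within $g/4$ of $m_i$. Then every estimator errs by at least $g/4$ with probability at least $(1-\eps_1)/2-\eps_2$, for some pair in the class. This follows by considering the test that selects the $m_i$ nearest to the estimate. We call $g$ the \emph{gap}. It is enough to obtain each term of the rates separately.

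We start with explicit distributions with matching moments.

\begin{lemma}\label{lem:mm}
For every integer $K\ge1$, there are random variables $Z_0,Z_1$ with values in $[K^{-2},2]$ such that $\E Z_0^l=\E Z_1^l$ for $l\le K$ and $\E Z_0\le3K^{-2}$. Moreover, for $\beta\in(0,1)$,
\begin{gather*}
\E\log Z_1-\E\log Z_0\gtrsim1,\qquad\E Z_1^\beta-\E Z_0^\beta\gtrsim K^{-2\beta},\\
\E Z_0\log Z_0-\E Z_1\log Z_1\gtrsim K^{-2},
\end{gather*}
where the constant in the second inequality depends on $\beta$.
\end{lemma}

\begin{proof}
Consider the Jackson kernel
\[
\mathcal J(\theta):=\frac3{2K^3+K}\Bigl(\frac{\sin(K\theta/2)}{\sin(\theta/2)}\Bigr)^4=\sum_{|l|<2K}\mathcal J_le^{\mathrm il\theta}.
\]
It satisfies $\mathcal J_0=1$, $\mathcal J_l\ge0$ and $\sum_l\mathcal J_l\ge K$. Let $M:=4K$. For $i=0,1$, let $\Theta_i$ take the values $\theta=(2k+i)\pi/M$, $0\le k<M$, with probabilities $\mathcal J(\theta)/M$. If $g$ has an absolutely convergent Fourier series, then
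\begin{equation}\label{alias}
\E g(\Theta_i)=\sum_{k\in\mathbb Z}(-1)^{ik}\,\widehat{\mathcal Jg}(kM).
\end{equation}
Put $Z_i:=K^{-2}+\sin^2(\Theta_i/2)$. For trigonometric polynomials $g$ of degree at most $K$, only $k=0$ contributes to \eqref{alias}. So the probabilities sum to one and the first $K$ moments agree. The mean value of $\sin^2(K\theta/2)/\sin^2(\theta/2)$ over the circle is $K$, which gives $\E\sin^2(\Theta_i/2)\le3K/(2K^3+K)$. Hence $\E Z_i\le3K^{-2}$.

For $t\ge0$, define $y>0$ by $\sinh^2(y/2)=K^{-2}+t$. Then
\[
\log\bigl(K^{-2}+t+\sin^2(\theta/2)\bigr)=\text{const}-\sum_{l\ne0}\frac{e^{-|l|y}}{|l|}e^{\mathrm il\theta}.
\]
By \eqref{alias},
\[
\Gamma(t):=\E\log(Z_1+t)-\E\log(Z_0+t)=2\sum_{k\text{ odd}}\sum_l\mathcal J_l\frac{e^{-|kM-l|y}}{|kM-l|}\ge\frac{e^{-6Ky}}3.
\]
Thus $\Gamma\ge0$. For $t\le K^{-2}$ we have $y\le3/K$, so $\Gamma(t)\gtrsim1$. Up to positive constants, the three differences in the lemma are $\Gamma(0)$, $\int_0^\infty\Gamma(t)t^{\beta-1}dt$ and $\int_0^\infty\Gamma(t)dt$. For the second, note that $\int_0^\infty\log(1+x/t)t^{\beta-1}dt$ is a positive multiple of $x^\beta$. For the third, the function
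\[
t\mapsto\E(Z_0+t)\log(Z_0+t)-\E(Z_1+t)\log(Z_1+t)
\]
has derivative $-\Gamma$, and it tends to $0$ at infinity because the means agree.
\end{proof}

The next construction places these variables on Haar distributed eigenvectors. This way of hiding matched moments in a quantum state is taken from Wang \cite{Wang}. We give a proof in the form needed here.

Fix $n$ and integers $1\le r_0\le s\le d$, and let $\bar s,\ell,\Delta$ be as in \eqref{Delta}. We assume that $\bar s$ is large. By $o(1)$ we denote quantities that tend to zero as $\bar s\to\infty$, uniformly in the other parameters. Put
\[
k:=r_0\wedge\lfloor1/\Delta\rfloor,\quad q:=\Bigl\lfloor\frac{k\vee\bar s}2\Bigr\rfloor-1,\quad K:=\lceil4\ell\rceil,\quad w:=\frac{\bar s}{32n},\quad\lambda:=\frac{8nw^2}q=\frac{w\bar s}{4q}.
\]
We have $k\le\bar s$ if $\bar s=s$, and $k\le1/\Delta=\bar s\ell^2$ if $\bar s=\sqrt n$. Therefore
\begin{equation}\label{params}
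\begin{gathered}
2q+2\le s,\qquad\frac{k\vee\bar s}4\le q\le\bar s\ell^2,\qquad q\Delta\le1,\qquad k\Delta\asymp(r_0\Delta)\wedge1,\\
\frac w{2K^2}\le\lambda\le w,\qquad\frac w{K^2}\asymp\Delta.
\end{gathered}
\end{equation}
Choose a subspace $\LL$ of dimension $2q$ and orthonormal vectors $e_1,e_2$ orthogonal to it. Let $u_1,\dots,u_{2q}$ be a Haar distributed orthonormal basis of $\LL$. Under the $i$-th prior, let $x_1,\dots,x_q$ be independent copies of $wZ_i/2$, independent of the basis. Define
\[
\tau:=\sum_{l\le q}x_lu_lu_l^*+\lambda\sum_{l>q}u_lu_l^*,\qquad t:=\tr(\tau),\qquad\omega:=\tfrac34e_1e_1^*+(\tfrac14-t)e_2e_2^*+\tau.
\]
If $t>1/4$, we put $\omega:=e_1e_1^*$ instead. The eigenvalues of $\tau$ on $\LL$ lie in $[w/(2K^2),w]$. The mean of $t$ is the same under both priors, and
\[
\E t\le8nw^2+\frac{3qw}{2K^2}\le\frac1{32},\qquad\Var(t)\le qw^2\le\frac{\ell^2}{\bar s}.
\]
In particular, $t\le1/8$ with probability $1-o(1)$.

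\begin{lemma}\label{lem:indist}
The expectations $\E_0,\E_1$ under the two priors satisfy $\|\E_0\omega^{\otimes n}-\E_1\omega^{\otimes n}\|_1=o(1)$.
\end{lemma}

\begin{proof}
Change the laws of $x_1,\dots,x_q$ one at a time. When changing the law of $x_l$, condition on the pairs $(x_j,u_j)$ with $j\le q$, $j\ne l$. Then $u:=u_l$ is uniform on the unit sphere of a subspace $\LL'$ of dimension $q+1$. Let $\bar t,\bar\omega$ be the values of $t,\omega$ with $x_l$ replaced by $\lambda$. They are determined by the conditioning. Since $\E\bar t\le1/32+w\le1/16$, Hoeffding's inequality gives $\mathbb P\{\bar t>1/8\}\le\exp(-c\bar s/\ell^2)$.

Suppose that $\bar t\le1/8$. Then $t\le1/4$, and
\[
\omega=\bar\omega+(x_l-\lambda)V_u,\qquad V_u:=uu^*-e_2e_2^*.
\]
The state $\bar\omega$ is invertible on the span of $\LL,e_1,e_2$. It equals $\lambda I$ on $\LL'$, and its eigenvalue on $e_2$ is at least $1/8$. Consider the operator valued polynomial
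\[
\Phi(z):=\E_u(\bar\omega+zV_u)^{\otimes n},\qquad z\in\mathbb C.
\]
Let $u'$ be an independent copy of $u$. By the Cauchy--Schwarz inequality and $\tr(V_u)=0$,
\begin{align*}
\|\Phi(z)\|_1^2&\le\bigl\|\Phi(z)(\bar\omega^{-1/2})^{\otimes n}\bigr\|_2^2=\E\bigl(1+|z|^2\tr(V_u\bar\omega^{-1}V_{u'})\bigr)^n\\
&\le e^{8n|z|^2}\,\E\exp\bigl(n|z|^2|\langle u,u'\rangle|^2/\lambda\bigr).
\end{align*}
We have $\E|\langle u,u'\rangle|^{2j}\le j!/q^j$. On the circle $|z|=2w$, we also have $n|z|^2/(q\lambda)=1/2$ and $8n|z|^2\le1/32$. Hence $\|\Phi(z)\|_1\le2$ on this circle, and the $j$-th coefficient of $\Phi$ has trace norm at most $2(2w)^{-j}$.

Since $|x_l-\lambda|\le w$ and the first $K$ moments agree, changing the law of $x_l$ changes $\E\Phi(x_l-\lambda)$ by at most $4\cdot2^{-K}$ in trace norm. Summing over $l$ gives the bound $4q2^{-K}+2q\exp(-c\bar s/\ell^2)$. By \eqref{params}, this is $o(1)$.
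\end{proof}

We need one more observation. Let $k':=k\wedge q\ge k/4$. Fix orthonormal vectors $\phi_1,\dots,\phi_{k'}\in\LL$, and let $P$ be the projection onto their span. For a function $g$ on $[w/(2K^2),w]$, put $U_g:=\tr(Pg(\tau))/k'$. Then
\begin{equation}\label{Ug}
\E U_g=\frac{\E g(x_1)+g(\lambda)}2,\qquad\Var(U_g)\le\frac{(\sup g-\inf g)^2}q.
\end{equation}
Indeed, given the $x_l$, each $\langle g(\tau)\phi_j,\phi_j\rangle$ has mean $\tr_\LL(g(\tau))/(2q)$ and variance at most $(\sup g-\inf g)^2/(2q)$. The variance of this conditional mean is at most $(\sup g-\inf g)^2/(4q)$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{The terms of $v$.} Let $\rho_\theta$ be the projection onto $\cos\theta\,e_1+\sin\theta\,e_2$, and let $\sigma_\mu:=(1-\mu)e_1e_1^*+\mu e_2e_2^*$. Then $\rho_\theta\preceq\kappa\sigma_\mu$ if and only if
\[
\frac{\cos^2\theta}{1-\mu}+\frac{\sin^2\theta}\mu\le\kappa.
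\]
Since $\kappa\ge2$, this holds for all the pairs below. Also,
\[
D(\rho_\theta\|\sigma_\mu)=-\log(1-\mu)+\sin^2\theta\,\log\frac{1-\mu}\mu.
\]
Take $\mu=\mu_0:=1/(2\kappa)$, and compare $\theta=1/4$ with $\theta=1/4+1/(8\sqrt{n_1})$. The two samples are at trace distance at most $1/8$, and the gap is $\gtrsim n_1^{-1/2}\log\kappa$.

Next fix $\theta=0$ if $\kappa\le32$, and $\theta=1/4$ otherwise. Compare $\mu_0$ with $\mu_1:=(1-h)\mu_0$, where $h:=\frac14(1\wedge\sqrt{\kappa/n_2})$. The two states $\sigma_\mu$ commute, and their $\chi^2$-divergence is at most $1/(24n_2)$. So the samples are again at trace distance at most $1/8$. On $[\mu_1,\mu_0]$,
\[
\Bigl|\frac{\partial D}{\partial\mu}\Bigr|=\frac{|\mu-\sin^2\theta|}{\mu(1-\mu)}\gtrsim\kappa,
\]
so the gap is $\gtrsim h$.

\emph{The term $\kappa r\Delta(n_2,d)$.} If $d\wedge\sqrt{n_2}$ is bounded by a constant, then $(\kappa r\Delta(n_2,d))\wedge1\lesssim\sqrt{\kappa/n_2}\wedge1$, and there is nothing more to prove. Otherwise, use the construction above with $(n,s,r_0)=(n_2,d,r)$. Let $\sigma:=\omega$, and define the nonrandom state
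\[
\rho:=\frac1{k'}\sum_{j=1}^{k'}y_jy_j^*,\qquad y_j:=\sqrt{1-\vartheta}\,e_1+\sqrt\vartheta\,\phi_j,\qquad\vartheta:=1\wedge\frac{\kappa k'w}{6K^2}.
\]
Its rank is at most $r$. When $t\le1/4$,
\[
\rho\preceq\frac32e_1e_1^*+\frac{3\vartheta}{k'}P\preceq\kappa\sigma,\qquad D(\rho\|\sigma)=\text{const}-\vartheta U_{\log}.
\]
By Lemma \ref{lem:mm} and \eqref{Ug}, the means of $U_{\log}$ under the two priors differ by $\gtrsim1$. Its standard deviations are at most $\log(2K^2)/\sqrt q=o(1)$. In view of Lemma \ref{lem:indist}, Le Cam's method applies with $\eps_1,\eps_2=o(1)$ and a gap $\gtrsim\vartheta\asymp(\kappa r\Delta(n_2,d))\wedge1$.

\emph{The term $r\Delta(n_1,r)$.} This is the entropy lower bound of \cite{Wang}, adapted to the constraint $\rho\preceq\kappa\sigma$. If $n_1\ge n_2$, this term is dominated by the previous one. If $r\wedge\sqrt{n_1}$ is bounded, its minimum with $1$ is $\lesssim n_1^{-1/2}$. Otherwise, use the construction with $(n,s,r_0)=(n_1,r,r)$. Let $\rho:=\omega$ and
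\[
\sigma:=\tfrac12e_1e_1^*+(\tfrac12-2q\mu)e_2e_2^*+\mu I_\LL,\qquad\mu:=w\wedge\frac1{8q}.
\]
By \eqref{params} and \eqref{condL}, $8qw\le\ell^2\wedge(r/\sqrt{n_1})\le\kappa$. Hence $1\le w/\mu\le\kappa\wedge\ell^2$. It follows that $\rho\preceq\kappa\sigma$ when $t\le1/8$, and then
\[
D(\rho\|\sigma)=\text{const}+\sum_{l\le q}x_l\log\frac{x_l}\mu+\Bigl(\frac14-t\Bigr)\log\frac{1/4-t}{1/2-2q\mu}.
\]
By Lemma \ref{lem:mm}, the means of the sum under the two priors differ by $\gtrsim qw/K^2$. Its standard deviation is $\lesssim\ell w\sqrt q$. The last term is Lipschitz in $t\in[0,1/8]$, and $t$ has a common mean and standard deviation at most $w\sqrt q$. Since $\ell K^2/\sqrt q=o(1)$, Le Cam's method applies with a gap $\gtrsim qw/K^2\gtrsim(r\Delta(n_1,r))\wedge1$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{thm:petz}]
By symmetry, it is enough to treat the two terms containing $n_2$. Let $\beta:=1-\alpha$.

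First take $\rho=e_1e_1^*$. Let $\sigma$ be the projection onto $\cos\theta\,e_1+\sin\theta\,e_2$, so that $Q_\alpha=\cos^2\theta$. Comparing $\theta=1/4$ with $\theta=1/4+1/(8\sqrt{n_2})$ gives a gap $\gtrsim n_2^{-1/2}$. Next let $\sigma=\mu e_1e_1^*+(1-\mu)e_2e_2^*$, so that $Q_\alpha=\mu^\beta$. Comparing $\mu=0$ with $\mu=1/(8n_2)$ gives a gap $\gtrsim n_2^{-\beta}$. In both cases, the samples are at trace distance at most $1/8$. This suffices if $s\wedge\sqrt{n_2}$ is bounded by a constant depending on $\alpha$.

Otherwise, use the construction with $(n,s,r_0)=(n_2,s,r_*)$. Let $\sigma:=\omega$ and $\rho:=P/k'$. Their ranks are at most $s$ and $r$. When $t\le1/4$, we have $Q_\alpha(\rho,\sigma)=(k')^\beta U_g$ with $g(x)=x^\beta$. By Lemma \ref{lem:mm} and \eqref{Ug}, the means of $U_g$ differ by $\gtrsim(w/K^2)^\beta$. Its standard deviations are at most $w^\beta/\sqrt q=o(1)(w/K^2)^\beta$. By Lemma \ref{lem:indist}, Le Cam's method applies with a gap $\gtrsim(k\Delta)^\beta\asymp(r_*\Delta(n_2,s))^\beta\wedge1$.
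\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $n_1=n_2=n$, we have $v+b\asymp\sqrt{\kappa/n}+\kappa r\Delta(n,d)$. By Theorem \ref{thm:upper} and Chebyshev's inequality, $n$ copies suffice if this sum is at most a small multiple of $\eps$. By Theorem \ref{thm:lower}, they do not suffice if it exceeds a large multiple of $\eps$ and $\eps\le\eps_0$. Since $x/\log^2(e+x)$ is increasing,
\[
\Delta(n,d)=\frac d{n\log^2(e+d)}\wedge\frac1{\sqrt n\log^2(e+\sqrt n)}.
\]
So, for $t\le1/2$, the smallest $n$ with $\Delta(n,d)\le t$ is of the order
\[
\frac d{t\log^2d}\wedge\frac1{t^2\log^4(1/t)}.
\]
It remains to take $t\asymp\eps/(\kappa r)$. The copy complexities stated after Theorem \ref{thm:petz} follow from the same inversion.
\end{proof}

\end{document}
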